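\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Common Divisor of Signed Factorization Counts\\
and the Gram Content of Specht Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Count the one-factorizations of an $r$-regular bipartite graph, giving
each the product of the signs of its matchings. We determine the
greatest common divisor of these counts in every degree. For graphs
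with $m\ge2r^2$ vertices on each side, it is
\[
 g_r=\prod_{k=1}^{r}\frac{\M_{k-1}}{k!},
\]
where $\M_k$ is Minkowski's bound for the orders of finite subgroups of
$\mathrm{GL}_k(\Q)$. This divisor was previously known for $r\le5$; for
larger $r$, its prime and prime-square factors were known. The proof
extends Glynn's congruence by locating a Young diagram of approximate
$p$-adic roots of the circuit partition polynomial. It also evaluates
James's greatest common divisor of the Gram matrix of a Specht lattice
for every partition whose distinct parts are large and well separated,
and hence for all large multiples of any partition.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be an $r$-regular bipartite multigraph whose two vertex
classes are each labeled $1,\ldots,m$. We call $m$ its \emph{width},
and we regard parallel edges as distinct. A perfect matching of
$\Gamma$ determines a permutation and so has a sign. Put
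\[
 U(\Gamma)=\sum_{\mathcal F}\ \prod_{M\in\mathcal F}\sgn(M),
\]
where $\mathcal F$ runs over the unordered partitions of the edge set
into perfect matchings. The Alon--Tarsi conjecture \cite{AT} says that
$U(K_{n,n})\ne0$ for even $n$. For any simple $\Gamma$, nonvanishing of
$U(\Gamma)$ in a field gives an online form of Rota's basis conjecture
on $\Gamma$ over that field \cite{BD,ErcanP}. Since nonvanishing is
usually proved by a congruence, one wants to know which prime powers
divide $U(\Gamma)$ for all $\Gamma$ of a given degree.

Ercan \cite[Theorem~C]{ErcanP} proved that the greatest common divisor
of $U(\Gamma)$ over connected simple graphs of degree $r$ and width $m$
is eventually independent of $m$. He showed that a prime $p$ divides
it exactly when $r\ge2p-1$, crediting the forced divisibility to
Juenemann, and that $p^2$ divides it exactly when $r\ge3p-2$ or
$(p,r)=(2,3)$. He also found its values $4,8,384$ for $r=3,4,5$. In
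\cite{ErcanS} he obtained the general divisor
$\prod_pp^{\lfloor r/(2p-1)\rfloor}$, and showed that certain cyclic
graphs have $v_2(r!\,U)=\binom r2$, where $v_p$ is the $p$-adic
valuation. These results leave the exponent of a fixed prime between a
linear and, for $p=2$, a quadratic function of $r$.

We determine every exponent. The least common multiple of the orders of
the finite subgroups of $\mathrm{GL}_k(\Q)$ is Minkowski's number
\cite{Minkowski}
\[
 \M_k=\prod_p p^{\,\sum_{j\ge0}\lfloor k/((p-1)p^j)\rfloor}.
\]
Only this formula will be used. Its first values are
$\M_0,\M_1,\ldots=1,2,24,48,5760,11520,\ldots$. Define
\[
 g_r=\prod_{k=1}^r\frac{\M_{k-1}}{k!}.                     \tag{1.1}
\]

\begin{theorem}\label{thm:gcd}
Let $r\ge2$ and $m\ge2r^2$. The greatest common divisor of $U(\Gamma)$
over the connected simple $r$-regular bipartite graphs of width $m$ is
$g_r$. It is also $g_r$ when $\Gamma$ runs over all $r$-regular
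bipartite multigraphs of width $m$.
\end{theorem}

For $r=1,\ldots,7$, formula (1.1) gives
\[
 1,\quad1,\quad4,\quad8,\quad384,\quad6144,\quad3538944,
\]
and in general $v_2(g_r)=\binom r2-v_2(r!)$.

An older form of the question comes from the symmetric group. For a
partition $\lambda$, let $G(\lambda)$ be the greatest common divisor of
the inner products $\langle e_s,e_t\rangle$ of $\lambda$-polytabloids.
This \emph{Gram content} is the first elementary divisor of the Specht
lattice. Suppose that the distinct parts of $\lambda$ are
$w_1>\cdots>w_k$, with multiplicities $z_1,\ldots,z_k$. James
\cite[Lemma~10.4]{James} proved that
\[
 \prod_iz_i!\ \Big|\ G(\lambda)\ \Big|\ \prod_i(z_i!)^{w_i}.
\]
The Gram determinant has a closed formula \cite{JM}, and the elementary
divisors are known for special shapes \cite{KN}, but we know of no
general formula for $G(\lambda)$. Ercan \cite{ErcanP} bounded it in
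terms of the number of rows. We find its value once the distinct parts
are far apart.

\begin{theorem}\label{thm:specht}
Let $\lambda$ have $r$ rows, and suppose that $w_k\ge2r^2$. Then
$\prod_iz_i!\,g_{z_i}$ divides $G(\lambda)$. If in addition
$w_i-w_{i+1}>2r$ for $1\le i<k$, then
\[
 G(\lambda)=\prod_{i=1}^kz_i!\,g_{z_i}.
\]
\end{theorem}

The method shares an ingredient with Jafari's treatment of complete graphs
\cite{Jafari}. There a signed count of one-factorizations is reduced
modulo $p$, and Glynn's congruence \cite{Glynn} converts a signed sum
over $p-1$ colors into factorial weights. We read that congruence as an
exchange rule: modulo $p$, one color weighted by factorials does the
work of $p-1$ signed colors.

Both kinds of color are described by one polynomial $P(t)$, for which
$P(-r)=\pm r!\,U(\Gamma)$. A signed color lowers $t$ by one, and a
factorial color raises it by one. If
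\[
 f+b(p-1)<r,
\]
then $f$ signed colors and $b$ factorial colors cannot cover the edges
at a vertex without producing a factor $p$. Hence $b-f$ is a root of
$P$ modulo $p^m$. The pairs $(f,b)$ form a Young diagram, and their
roots, counted with multiplicity, force a power of $p$ into $P(-r)$.
A cyclic graph built from the same diagram shows that no higher power
is forced.

The argument also gives the first possibly nonzero residue of
$U(\Gamma)$ (Corollary~\ref{cor:residue}). When $p\mid r$, this residue
counts decompositions of a digraph into a specified number of circuits.

Section~2 relates the signed count to local signs and to circuits, and
Section~3 records the arithmetic of the diagram. Divisibility is proved
in Section~4 and sharpness in Section~5. Section~6 treats Specht
lattices.

\section{The signed count}

\subsection{Local signs}

Order the edges at every vertex of $\Gamma$. A proper edge coloring
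with colors $1,\ld\dots,r$ then displays a permutation at each vertex.
Let $Z(\Gamma)$ be the sum, over these colorings, of the product of the
$2m$ local signs. The following comparison is standard; see
\cite{EG}, \cite[Section~2]{Jafari} and
\cite[Proposition~2.1]{ErcanS}.

\begin{lemma}[local and matching signs]\label{lem:signs}
The product of the local signs of a proper coloring equals the product
of the signs of its color classes, up to a sign independent of the
coloring. Thus
\[
 Z(\Gamma)=\pm r!\,U(\Gamma).                              \tag{2.1}
\]
\end{lemma}

\begin{proof}
List the edges by left endpoint and then by local order. Sorting by
color at each left vertex contributes the left local signs. Regrouping
by color and then by left endpoint contributes a fixed sign. Sorting
each color class by right endpoint contributes the matching signs.
Regrouping by right endpoint and then by color contributes a fixed
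sign, and restoring the local orders contributes the right local signs.
The first and last lists do not depend on the coloring, which proves
the first assertion. Each one-factorization has $r!$ colorings.
\end{proof}

This lets us work with multigraphs throughout.

\begin{lemma}[reduction to connected simple graphs]\label{lem:simple}
If $r\ge2$ and $m>r(r-1)$, then $Z(\Gamma)$ is an integer combination
of values $Z(\Gamma')$, with $\Gamma'$ connected, simple, $r$-regular
and bipartite of width $m$.
\end{lemma}

\begin{proof}
Represent color $c$ by the $c$th coordinate vector of $\Q^r$. Then
$Z(\Gamma)$ is the sum, over all edge colorings, of a product of
determinants, one for each vertex. Take left vertices $x\ne x'$, an
edge $e$ at $x$, and the edges $e_1,\ldots,e_r$ at $x'$. Cramer's rule,
applied to the determinants at $x$ and $x'$, gives
\[
 Z(\Gamma)=\sum_{i=1}^r\pm Z(\Gamma_i),                    \tag{2.2}
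\]
where $\Gamma_i$ is obtained by exchanging the left endpoints of $e$
and $e_i$.

Suppose that $e$ has a parallel edge. Then $x$ has at most $r-1$
neighbors, so some $x'$ has no neighbor in common with $x$. For this
choice, each exchange creates two new adjacent pairs and destroys at
most one. Iterating (2.2) therefore reduces us to simple graphs.

If $\Gamma$ is simple and disconnected, take $x$ and $x'$ in different
components. Every edge lies on a cycle in the union of two factors of a
one-factorization. Hence each $\Gamma_i$ is simple and has one
component fewer.
\end{proof}

\subsection{Circuits}

Direct every edge from left to right, and identify the two vertices
with the same label. This produces a digraph on $m$ vertices, possibly
with loops, whose indegrees and outdegrees all equal $r$. A set $A$ of
edges is \emph{balanced} if its indegree and outdegree agree at every
vertex $x$; write $d_A(x)$ for their common value. A \emph{transition
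system} of $A$ is a permutation $\tau$ of $A$ such that $\tau(e)$
starts where $e$ ends. Its cycles are called circuits. The circuit
partition polynomial is
\[
 P_A(t)=\sum_\tau t^{\,\text{number of circuits of }\tau},
 \qquad P_\varnothing(t)=1.
\]
We write $P$ for the polynomial of the whole edge set, and $[u^i]$ for
extraction of the coefficient of $u^i$.

We need four known properties; see \cite{Bollobas,EM} for background.
Assigning one of two labels to each circuit gives
\[
 P_A(t+u)=\sum_{\substack{B\subseteq A\\B\text{ balanced}}}
                    P_B(t)\,P_{A\setminus B}(u).           \tag{2.3}
\]
Counting all transition systems gives
\[
 P_A(1)=\prod_xd_A(x)!.                                    \tag{2.4}
\]
Next, $P_A(-1)=(-1)^{|A|}\sum_\tau\sgn(\tau)$. Exchanging the
successors of two edges that enter the same vertex reverses the sign,
so
\[
 P_A(-1)=0\quad\text{if some }d_A(x)\ge2.                  \tag{2.5}
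\]
Finally, $[u]P_A(u)$ counts the Euler circuits of $A$. By the BEST
theorem \cite{BEST}, this is a number of arborescences times a product
of factorials, and in particular
\[
 \prod_{x:\,d_A(x)\ge1}(d_A(x)-1)!
       \quad\text{divides}\quad[u]P_A(u).                  \tag{2.6}
\]

Expand $P(-r)$ by (2.3), writing $-r$ as a sum of $r$ terms $-1$. By
(2.5), only partitions into $r$ perfect matchings contribute. A perfect
matching $M$ has $P_M(-1)=(-1)^m\sgn(M)$. Therefore
\[
 P(-r)=(-1)^{mr}\,r!\,U(\Gamma).                           \tag{2.7}
\]

\section{The diagram of a prime}

Fix a prime $p$ and a degree $r\ge1$, and write
\[
 r=a(p-1)+h,\qquad a\ge0,\quad1\le h\le p-1.
\]
Put
\[
 Y=\{(f,b)\in\Z_{\ge0}^2:f+b(p-1)<r\},\qquad N=|Y|.
\]
With $f$ as row index and $b$ as column index, $Y$ is the Young diagram
of a partition $\nu$ of $N$. Its columns have lengths $h_b=r-b(p-1)$
for $0\le b\le a$. Its first $h$ rows have length $a+1$, and these are
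followed by $p-1$ rows of each of the lengths $a,a-1,\ldots,1$. For
example, $\nu=(r,r-1,\ldots,1)$ when $p=2$. Define
\[
 D(t)=\prod_{(f,b)\in Y}(t+f-b),\qquad\gamma=v_p(D(-r)).   \tag{3.1}
\]

\begin{lemma}[the exponent]\label{lem:exponent}
We have $\gamma=v_p(r!\,g_r)$. Every hook length of $\nu$ is prime
to $p$.
\end{lemma}

\begin{proof}
Multiplying one column at a time gives $|D(-r)|=d_r$, where
\[
 d_k=\prod_{b:\,b(p-1)\le k}\frac{(k+b)!}{(bp)!}.
\]
A factor with $b(p-1)=k$ equals $1$. Hence $d_0=1$ and, with
$c=\lfloor k/(p-1)\rfloor$,
\[
 \frac{d_{k+1}}{d_k}=\prod_{b=0}^c(k+1+b)=\frac{(k+c+1)!}{k!}.
\]
Since $cp\le k+c+1<(c+1)p$, Legendre's formula gives
\[
 v_p((k+c+1)!)=\sum_{j\ge0}\lfloor c/p^j\rfloor=v_p(\M_k).
\]
Thus $d_r$ has the same valuation as
$\prod_{k=0}^{r-1}\M_k/k!=r!\,g_r$.

For a cell $(f,b)$, write $h_b-f=j(p-1)+e$ with $1\le e\le p-1$. There
are exactly $j$ cells to its right, so its hook length is $jp+e$.
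\end{proof}

The next estimate controls the denominators in the interpolation. Put
$\ell=\lfloor\log_p(2r-1)\rfloor$.

\begin{lemma}[root separation]\label{lem:separation}
Let $z$ be an integer with $|z|\le r$. Each nonzero number $z+f-b$ with
$(f,b)\in Y$ has valuation at most $\ell$, and the product of these
numbers has valuation at most $\binom r2+r\ell$. Moreover,
\[
 \binom r2+2r\ell<2r^2.                                    \tag{3.2}
\]
In particular, $\gamma<2r^2$.
\end{lemma}

\begin{proof}
The first assertion follows from $|z+f-b|\le2r-1$. Column $b$ supplies
$h_b$ consecutive integers. Let $y_0$ be one of largest valuation,
taking $y_0=0$ if it occurs. Every other member $y$ satisfies
$v_p(y)\le v_p(y-y_0)$. The product of the numbers $|y-y_0|$ is
$i!\,j!$ with $i+j=h_b-1$, and so has valuation at most $h_b-1$. The
nonzero members of the column thus contribute at most $h_b-1+\ell$.
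The $h_b$ are distinct elements of $\{1,\ldots,r\}$, which gives the
bound on the product.

Inequality (3.2) is equivalent to $4\ell<3r+1$. This is clear for
$\ell=0$, and otherwise follows from $r\ge2^{\ell-1}+1$. The last
assertion is the case $z=-r$.
\end{proof}

\section{Divisibility in large width}

Let $\Gamma$ be any $r$-regular bipartite multigraph of width $m$. We
show first that $P$ almost vanishes at the roots of $D$, and then that
$P$ is almost a multiple of $D$.

\subsection{Approximate roots}

Multiple roots require derivatives of $P$. Each derivative introduces
one Euler circuit, and (2.6) shows that a circuit can pass through a
vertex $p$ times before a factor $p$ is forced. This is the combined
capacity of one signed color and one factorial color.

\begin{lemma}[capacity]\label{lem:capacity}
If $f,b,i\ge0$ and $f+b(p-1)+ip<r$, then
\[
 [u^i]P(b-f+u)\equiv0\pmod{p^m}.                           \tag{4.1}
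\]
\end{lemma}

\begin{proof}
Apply (2.3) with $f$ summands $-1$, with $b$ summands $1$, and with one
summand $u$. In the last factor, group the transition systems having
$i$ circuits according to the edge sets of those circuits. The left
side of (4.1) becomes a sum of terms
\[
 \prod_{j=1}^fP_{A_j}(-1)\ \prod_{j=1}^bP_{B_j}(1)\
 \prod_{j=1}^i[u]P_{C_j}(u),                               \tag{4.2}
\]
where the balanced sets $A_j,B_j,C_j$ partition the edges.

Consider a nonzero term and a vertex $x$. By (2.5), each
$d_{A_j}(x)$ is at most $1$. The degrees at $x$ add up to $r$, so either
some $d_{B_j}(x)\ge p$ or some $d_{C_j}(x)\ge p+1$. In the first case
$p$ divides the factorial belonging to $x$ in (2.4), and in the second
it divides the factorial belonging to $x$ in (2.6). Each of the $m$
vertices therefore supplies its own factor $p$ to (4.2).
\end{proof}

Let $z$ be a root of $D$, of multiplicity $\mu_z$. Then $|z|<r$ and
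$\mu_z\le r$. Put $f_0=\max(-z,0)$ and $b_0=\max(z,0)$. The cells with
$b-f=z$ are $(f_0+i,b_0+i)$ for $0\le i<\mu_z$, and such a pair lies in
$Y$ exactly when $f_0+b_0(p-1)+ip<r$. Lemma~\ref{lem:capacity} gives
\[
 [u^i]P(z+u)\equiv0\pmod{p^m}\qquad(0\le i<\mu_z).         \tag{4.3}
\]

\subsection{Interpolation}

Since $D$ is monic, we may write
\[
 P=DQ+R,\qquad Q,R\in\Z[t],\quad\deg R<N.
\]

\begin{proposition}[small remainder]\label{prop:remainder}
If $m\ge2r^2$, then
\[
 R\in p\Z[t]\qquad\text{and}\qquad
 v_p\!\left(\frac{R(-r)}{D(-r)}\right)>0.                  \tag{4.4}
\]
Consequently, $p^\gamma$ divides $Z(\Gamma)$.
\end{proposition}

\begin{proof}
For a root $z$, write $D(z+u)=u^{\mu_z}D_z(u)$. The partial fraction
expansion of $R/D$ is
\[
 \frac{R(t)}{D(t)}=\sum_z\sum_{j=1}^{\mu_z}\frac{c_{z,j}}{(t-z)^j},
 \qquad
 c_{z,j}=[u^{\mu_z-j}]\frac{P(z+u)}{D_z(u)}.               \tag{4.5}
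\]
Here $P$ may replace $R$ because $P(z+u)-R(z+u)$ is divisible by
$u^{\mu_z}$.

We have $D_z(u)=\prod(y+u)$, where $y$ runs through the nonzero numbers
$z+f-b$. Expand each $(1+u/y)^{-1}$ as a geometric series. By
Lemma~\ref{lem:separation}, the coefficient of $u^i$ in $1/D_z(u)$ has
valuation at least $-\binom r2-r\ell-i\ell$. Together with (4.3), this
gives
\[
 v_p(c_{z,j})\ge m-\binom r2-r\ell-(\mu_z-j)\ell>j\ell.
\]
The strict inequality uses $\mu_z\le r$ and (3.2).

Each $D(t)/(t-z)^j$ in (4.5) is an integer polynomial, so
$R\in p\Z[t]$. Also $0<r+z\le2r-1$, so $v_p(r+z)\le\ell$. Every term of
(4.5) therefore has positive valuation at $t=-r$. This proves (4.4).
It follows that $v_p(P(-r))\ge v_p(D(-r))=\gamma$, and (2.1) and (2.7)
give $Z(\Gamma)=\pm P(-r)$.
\end{proof}

The same division identifies the residue that remains. Let $\mu$ be the
number of cells of $Y$ with $f-b\equiv r\pmod p$, and let $\Delta$ be
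the product of $f-b-r$ over these cells. Then $v_p(\Delta)=\gamma$.

\begin{corollary}[the first residue]\label{cor:residue}
If $m\ge2r^2$ and $t_0$ is an integer with $t_0\equiv-r\pmod p$, then
\[
 \frac{(-1)^{mr}\,r!\,U(\Gamma)}{\Delta}
       \equiv[u^\mu]P(t_0+u)\pmod p.                       \tag{4.6}
\]
If $p\mid r$, the right side is congruent to the number of transition
systems with exactly $\mu$ circuits.
\end{corollary}

\begin{proof}
Write $D=D_0D_1$, where $D_0$ is the product over the $\mu$ selected
cells. Then $D_0(-r)=\Delta$ and $D_0(t_0+u)\equiv u^\mu\pmod p$. By
the two assertions of (4.4), each side of (4.6) is congruent to
$D_1(-r)Q(-r)$. For the final statement, take $t_0=0$.
\end{proof}

For $r=p-1$ we have $\mu=0$, and we may take $t_0=1$. Then (2.4) turns
(4.6) into Glynn's congruence $(p-1)!\,U(\Gamma)\equiv(-1)^m\pmod p$.
For $r=p$ we have $\mu=1$, and the residue counts Euler circuits. By
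the BEST theorem it is, up to sign, a cofactor of the biadjacency
matrix, as in \cite[Lemma~8]{ErcanP}. These two special cases are known
to hold in every width.

\section{Cyclic graphs of least valuation}

We retain the notation of Section~3 and assume $m\ge2r^2$. Let
$C_{p,r,m}$ be the bipartite multigraph with both vertex classes
indexed by $\Z/m\Z$, in which the left vertex $x$ is joined to the
right vertex $x+j$ by
\[
 p-1\text{ edges for }1\le j\le a,
 \qquad h\text{ edges for }j=a+1.
\]
Call $j$ the \emph{length} of such an edge. The graph is $r$-regular,
and all lengths are at most $r$.

For $p=2$ this is the cyclic graph whose valuation Ercan computed
\cite[Section~3]{ErcanS}. We follow his plan of writing the count as a
trace with one dominant summand. The other summands are controlled by
the capacity argument, now applied to a representation of the symmetric
group $\mathfrak S_N$.

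\begin{proposition}[sharpness]\label{prop:witness}
We have $v_p(Z(C_{p,r,m}))=\gamma$.
\end{proposition}

\begin{proof}
\emph{The transfer element.} Draw the associated digraph on a circle,
and cut the circle between $x-1$ and $x$. For $0\le b\le a$, exactly
$h+(a-b)(p-1)=h_b$ edges from $x-1-b$ cross this cut. Thus $N$ edges
cross it, and $r$ of them end at $x$. Number the crossing edges
$1,\ldots,N$, and choose the local orders, in a rotation-invariant way.

Let $A\in\Z[\mathfrak S_N]$ be the signed sum of the permutations of
the $r$ positions whose edges end at $x$. When the cut moves past $x$,
these edges are replaced by the $r$ edges leaving $x$, and all other
edges receive new numbers. Let $w\in\mathfrak S_N$ record this change,
matching entering and leaving edges in their local orders. Put $T=wA$.

The basis words of $(\Q^r)^{\otimes N}$ are the colorings of a cut. On
its $r$ positions, a matrix entry of $A$ is zero unless both words are
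permutations, in which case it is the product of their signs. Hence
$Z(C_{p,r,m})$ is the trace of $T^m$ on this space. For a partition
$\kappa$ of $N$, let $\alpha_\kappa\in\Z$ be the trace of $T^m$ on the
rational Specht module $S^\kappa$. Schur--Weyl duality gives
\[
 Z(C_{p,r,m})=\sum_{\kappa\vdash N}\alpha_\kappa\,s_\kappa(1^r),
                                                           \tag{5.1}
\]
where $s_\kappa$ is the Schur function.

\emph{The summands with $\kappa\ne\nu$.} Such a diagram omits some cell
$(f,b)\in Y$, so $\kappa_{f+1}\le b$. Let $W$ be the free abelian group
on words of length $N$ in $f$ even letters and $b$ odd letters. The
group $\mathfrak S_N$ permutes positions, with a minus sign whenever
two odd letters pass each other. The hook theorem of Berele and Regev
\cite{BR} states that $S^\kappa$ occurs in $W\otimes\Q$ exactly when
$\kappa_{f+1}\le b$.

The element $A$ kills a word if an even letter is repeated in its $r$
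positions. Otherwise at least $r-f>b(p-1)$ of these positions contain
odd letters. One odd letter then occurs at least $p$ times, and the
image of the word lies in $p!\,W$. Thus $T/p$ acts on $W$ by an integer
matrix. Its eigenvalues on $S^\kappa$ are algebraic integers, so the
rational number $\alpha_\kappa/p^m$ is an integer:
\[
 \alpha_\kappa\equiv0\pmod{p^m}\qquad(\kappa\ne\nu).       \tag{5.2}
\]

\emph{The summand $\nu$.} Consider the words in which each color $c$
occurs $\nu_c$ times. Their span contains $S^\nu$ exactly once, by
Young's rule. By (5.2), the trace of $T^m$ on this span is congruent to
$\alpha_\nu$ modulo $p^m$.

This trace is the signed number of proper colorings in which color $c$
occurs $\nu_c$ times on every cut. In such a coloring, the $m$ edges of
color $c$ have average length $\nu_c$. The first $h$ colors have the
largest possible average $a+1$, so they use exactly the edges of length
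$a+1$. The next $p-1$ colors must then use exactly the edges of length
$a$, and so on. The only freedom is to permute colors on parallel
edges. There are consequently
\[
 \bigl(h!\,((p-1)!)^a\bigr)^m
\]
such colorings, and Lemma~\ref{lem:signs} shows that they have a common
sign. Hence $p\nmid\alpha_\nu$.

By the hook-content formula \cite[Section~I.3]{Macdonald},
$s_\nu(1^r)$ is $|D(-r)|$ divided by the product of the hook lengths of
$\nu$. Its valuation is $\gamma$, by Lemma~\ref{lem:exponent}. Since
$\gamma<m$, equations (5.1) and (5.2) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
For each prime $p$, Propositions~\ref{prop:remainder}
and~\ref{prop:witness} show that the least valuation of $Z(\Gamma)$
over the multigraphs of degree $r$ and width $m$ is $\gamma$. By
Lemma~\ref{lem:exponent}, the greatest common divisor of these numbers
is $r!\,g_r$. Lemma~\ref{lem:simple} shows that connected simple graphs
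give the same divisor. Now divide by $r!$, using (2.1).
\end{proof}

\section{Specht lattices}

For a $\lambda$-tableau $t$, the polytabloid $e_t$ is the signed sum of
the tabloids obtained by permuting entries within the columns of $t$.
Tabloids are orthonormal, and the polytabloids span the Specht lattice
\cite{James}.

Given tableaux $s$ and $t$, form a bipartite multigraph $\Gamma(s,t)$.
Its left vertices are the columns of $s$, its right vertices are the
columns of $t$, and each entry is an edge joining the two columns that
contain it. Vertex $j$ on either side has degree equal to the length of
the $j$th column of $\lambda$. Every bipartite multigraph with these
degrees arises in this way.

A tabloid colors each edge by a row number. It occurs in both $e_s$ and
$e_t$ exactly when every vertex of degree $d$ sees the colors
$1,\ldots,d$. Its contribution to $\langle e_s,e_t\rangle$ is then the
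product of the local signs.

Group the colors into $k$ blocks, block $i$ consisting of the $z_i$
rows of length $w_i$. The edges with colors in block $i$ form a
$z_i$-regular multigraph $E_i$ on the first $w_i$ vertices of each
side. Once $E_1,\ldots,E_k$ are fixed, each local sign is a fixed sign
times the product of the local signs within the blocks. Hence
\[
 \langle e_s,e_t\rangle
   =\sum_{(E_1,\ldots,E_k)}\pm\prod_{i=1}^kZ(E_i),         \tag{6.1}
\]
where the sum runs over all edge partitions of this form.

\begin{proof}[Proof of Theorem~\ref{thm:specht}]
We have $w_i\ge2r^2\ge2z_i^2$ for every $i$. By
Proposition~\ref{prop:remainder} and Lemma~\ref{lem:exponent}, the
integer $z_i!\,g_{z_i}$ divides each $Z(E_i)$. Equation (6.1) gives the
divisibility assertion.

Now assume that the gaps exceed $2r$, and fix a prime $p$. We construct
a pair of tableaux for which (6.1) has a single term. The construction
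adapts James's device of reversing the rows of a tableau
\cite[Lemma~10.4]{James}.

Take the multigraph $C_{p,z_i,w_i}$. On each side, give the residues
$0,1,-1,2,-2,\ldots$ the labels $1,2,\ldots,w_i$, in that order.
Consecutive residues receive labels differing by at most $2$, so the
labels at the ends of an edge differ by at most $2z_i$. Reverse the
labels on the right, and call the result $\Gamma_i$. Give an edge with
end labels $j,j'$ the weight $j+j'$. Every edge of $\Gamma_i$ satisfies
\[
 |j+j'-(w_i+1)|\le2z_i.                                    \tag{6.2}
\]
The edge-disjoint union of $\Gamma_1,\ldots,\Gamma_k$ has the required
degrees, and so equals $\Gamma(s,t)$ for some $s$ and $t$.

If $i<i'$, then $w_i-w_{i'}>2r\ge2z_i+2z_{i'}$. By (6.2), every edge of
$\Gamma_i$ is heavier than every edge of $\Gamma_{i'}$. In any term of
(6.1), regularity forces $E_1$ to have $z_1w_1$ edges, of total weight
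$z_1w_1(w_1+1)$. The same is true of $\Gamma_1$, whose edges are
strictly heavier than all the others. Thus $E_1=\Gamma_1$. Deleting
these edges and repeating the argument gives $E_i=\Gamma_i$ for all
$i$.

Relabeling changes $Z$ only by a sign. Proposition~\ref{prop:witness}
and Lemma~\ref{lem:exponent} therefore give
\[
 v_p(\langle e_s,e_t\rangle)=\sum_{i=1}^kv_p(z_i!\,g_{z_i}).
\]
As $p$ was arbitrary, the theorem follows.
\end{proof}

Multiplying all parts by a large integer ensures both hypotheses.

\begin{corollary}[stretched partitions]\label{cor:stretched}
Let $\lambda$ have $r$ rows, and let $z_1,\ldots,z_k$ be the
multiplicities of its distinct parts. For every integer $n>2r^2$,
\[
 G(n\lambda)=\prod_{i=1}^k\ \prod_{j=0}^{z_i-1}\frac{\M_j}{j!}.
\]
\end{corollary}

Some condition on the gaps is necessary. Let $\lambda=(m+1,m,m)$ with
$m\ge18$, for which the product in Theorem~\ref{thm:specht} is $2$. The
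graph $\Gamma(s,t)$ has one vertex of degree one on each side. If these
are adjacent, then $\langle e_s,e_t\rangle=\pm Z(\Gamma)$ for a cubic
multigraph $\Gamma$ of width $m$. Otherwise, delete them and merge
their edges into a single edge. Symmetry among the three colors gives
$3\langle e_s,e_t\rangle=\pm Z(\Gamma)$ for the resulting cubic
multigraph. In both cases $24\mid Z(\Gamma)$, and so $8\mid G(\lambda)$.

\section*{Conclusion}

The diagram $f+b(p-1)<r$ supplies both bounds. Its cells give
approximate roots of the circuit partition polynomial, and its rows
give the edge lengths of an extremal cyclic graph. Combining the primes
yields
\[
 \gcd_\Gamma U(\Gamma)=\prod_{k=1}^r\frac{\M_{k-1}}{k!}
 \qquad(m\ge2r^2),
\]
and the same numbers determine the Gram content of every sufficiently
stretched partition.

We have not determined the least width at which the divisor reaches
$g_r$. Our bound on the width excludes $K_{n,n}$, so the results give no
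new case of the Alon--Tarsi conjecture. The value of $G(\lambda)$ also
remains open in general when distinct parts of $\lambda$ are small or
close together.

\end{document}
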